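\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{indentfirst}

\title{A short proof of the packing, counting and covering theorems for Hamilton cycles in random directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\Zl}{\mathbb Z_\ell}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Kronenberg and Long proved that the random digraph $\D(n,p)$ typically contains $(1-o(1))np$ edge-disjoint Hamilton cycles when $p=\omega(\log^4n/n)$. We give a short, elementary proof that works for all $p=\omega(\log^2n/n)$. It needs no sprinkling, rotations or absorption, and it assumes no theorem on Hamiltonicity. The main observation is that distinct Hamilton cycles of a digraph become Hamilton cycles of a random lift pairwise independently, so Chebyshev's inequality finds one that does. The counting and covering theorems of the same authors follow in their full ranges.
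\end{abstract}

\section{Introduction}

A \emph{Hamilton cycle} of a digraph is a directed cycle that visits each vertex once. In the random digraph $\D(n,p)$, every ordered pair of distinct elements of $[n]$ is an arc with probability $p$, independently of the other pairs. Sharpening a result of McDiarmid \cite{McD}, Frieze \cite{Fri} showed that $\D(n,p)$ has a Hamilton cycle with high probability (w.h.p.) once $p\ge(\log n+\omega(1))/n$. For larger $p$ there are three quantitative questions.
\begin{itemize}
\item How many edge-disjoint Hamilton cycles can be found? (\emph{Packing}.)
\item How few Hamilton cycles suffice to contain all the arcs? (\emph{Covering}.)
\item How many Hamilton cycles are there in total? (\emph{Counting}.)
\end{itemize}
The degrees suggest the answer $np$ to the first two questions, and the first moment suggests roughly $n!p^n$ for the third. Ferber, Kronenberg and Long \cite{FKL} confirmed all three predictions.

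\medskip
{\bf Packing.} The proof in \cite{FKL} requires $p=\omega(\log^4n/n)$. It distributes the arcs among many random vertex partitions and builds path systems from perfect matchings. Each system is then closed up with reserved random arcs, by applying the Hamiltonicity theorem to a contracted digraph. Ferber and Long \cite{FL} reached $p=\omega(\log^3n/n)$, even for arbitrarily oriented cycles. They grow paths by online sprinkling, control the exposures with a martingale inequality, and again finish with a Hamiltonicity theorem. For $p\ge\log^{15}n/n$, Ferber and Mond \cite{FM} found the exact size of a largest packing, using online sprinkling and directed rotations.

\medskip
{\bf Covering.} The asymptotic answer is obtained in \cite{FKL} for $p=\omega(\log^2n/n)$, with an additional network flow argument. Ferber, Sales and Shurman \cite{FSS} gave the exact answer for $\log^{20}n/n\le p\le1/2$.

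\medskip
{\bf Counting.} The count in \cite{FKL} holds for $p=\omega(\log^2n/n)$ and relies on the Van der Waerden bound for permanents. The range was extended in \cite{FL}, and then down to the Hamiltonicity threshold by Ferber, Kwan and Sudakov \cite{FKS}.

\subsection{Our results}

Our main purpose is a simple proof of the packing theorem of \cite{FKL}. The proof also gives a wider range of $p$ than \cite{FKL} or \cite{FL}.

\begin{theorem}\label{thm:pack}
If $p=\omega(\log^2n/n)$, then w.h.p.\ $\D(n,p)$ contains $(1-o(1))np$ edge-disjoint Hamilton cycles.
\end{theorem}

We also recover the other two theorems of \cite{FKL} on $\D(n,p)$.

\begin{theorem}\label{thm:cover}
If $p=\omega(\log^2n/n)$, then w.h.p.\ the arcs of $\D(n,p)$ can be covered by $(1+o(1))np$ of its Hamilton cycles.
\end{theorem}

\begin{theorem}\label{thm:count}
If $p=\omega(\log^2n/n)$, then w.h.p.\ the number of Hamilton cycles in $\D(n,p)$ is $(1\pm o(1))^nn!p^n$.
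\end{theorem}

The only results we quote are the inequalities of Markov, Chebyshev and Chernoff, the Gale--Ryser criterion, and Bertrand's postulate. The proof of Theorem \ref{thm:pack} consists of Lemmas \ref{lem:match}--\ref{lem:transfer} and Section \ref{sec:pack}. It uses the symmetry of $\D(n,p)$, and we do not treat the pseudo-random variants in \cite{FKL}.

\begin{remark}\normalfont
Several ingredients are borrowed. Chaining perfect matchings between equal classes is the starting point of \cite{FKL}. Making a matching uniformly random by permuting one side is used in \cite{FKS,FM,FSS}. Running through a prime number of classes along arithmetic progressions is familiar from Alon's work on linear arboricity \cite[Chapter 5]{AS}. Hamilton cycles in random lifts of a fixed base graph were studied in \cite{CF,LWW}. The second moment argument in Lemma \ref{lem:lift} is of the kind that Erd\H{o}s and R\'enyi \cite{ER} applied to random subproducts in groups. Our contribution is to use this argument, on a cycle with logarithmically many detours, in place of the whole closing-up stage of the earlier proofs.
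\end{remark}

\subsection{Notation and terminology}

We write $uv$ or $(u,v)$ for the arc with tail $u$ and head $v$, and $D_\ell$ for the complete loopless digraph on $\Zl$. In a bipartite graph, $e(X,Y)$ is the number of edges between $X$ and $Y$. To \emph{contract} a directed path is to replace it by one vertex, which inherits the in-arcs of its first vertex and the out-arcs of its last vertex. Loops are discarded. A Hamilton cycle of the contracted digraph expands to a Hamilton cycle containing the path.

Throughout, $0<\eps<1/10$ is an arbitrary constant and $n$ is large. As usual, it suffices to prove the theorems with errors $O(\eps)$ in place of $o(1)$.

\section{Overview and auxiliary results}

\subsection{Proof overview}

Suppose for now that $n=\ell m$, with $\ell$ of order $\log n$, and split the vertices into $\ell$ classes of size $m$. From each class to each other class there are about $mp$ edge-disjoint perfect matchings. Choose a cyclic order of the classes and one matching from each class to the next. The union is a Hamilton cycle with probability exactly $1/m$. For different cyclic orders these events are pairwise independent, so it is enough to have many more than $m$ orders to try.

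This costs very little. Allowing $k$ disjoint swaps of neighbouring classes gives $2^k$ orders and needs only $3k$ extra matchings. We take $k\approx4\log_2n$ and let $\ell$ be a large multiple of $k$. Then each Hamilton cycle consumes little more than $\ell$ matchings. Arithmetic modulo a prime spreads this consumption evenly over the pairs of classes. When $\ell$ does not divide $n$, the few leftover vertices are carried by the matchings of certain \emph{marked} pairs.

\subsection{Probabilistic tools}

\begin{lemma}[Chernoff's inequality, see \cite{AS}]\label{lem:chernoff}
If $X$ is binomial with mean $\mu$ and $0<\delta<1$, then $\Pr[|X-\mu|\ge\delta\mu]\le2e^{-\delta^2\mu/3}$.
\end{lemma}

\subsection{Perfect matchings in random bipartite graphs}

We use the following classical consequence of the max-flow min-cut theorem and Hall's theorem.

\begin{lemma}[Gale--Ryser criterion, see \cite{Lov}]\label{lem:GR}
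Let $r$ be a positive integer. A bipartite graph with parts $A,B$ of size $N$ has $r$ edge-disjoint perfect matchings if $e(X,Y)\ge r(|X|+|Y|-N)$ for all $X\subseteq A$ and $Y\subseteq B$.
\end{lemma}

The next lemma is standard, and we include its proof.

\begin{lemma}\label{lem:match}
Let $N\le n$ and $Np=\omega(\log n)$. Let $H$ be a bipartite graph with parts of size $N$ and minimum degree $(1-o(1))N$. Keep each edge of $H$ independently with probability $p$. With probability at least $1-n^{-4}$, the resulting graph has $\lfloor(1-\eps)Np\rfloor$ edge-disjoint perfect matchings.
\end{lemma}

\begin{proof}
In Lemma \ref{lem:GR}, only sets $X,Y$ of sizes $x,y$ with $x+y>N$ matter. Since $(N-x)(N-y)\ge0$, we have $xy\ge N(x+y-N)$. So it suffices to show that $e(X,Y)\ge(1-\eps)pxy$ for all such sets.

By symmetry consider $x\le y$, so that $y>N/2$. Then $e(X,Y)$ is binomial with mean $(1-o(1))pxy$, and the inequality fails with probability $e^{-\Omega(pxN)}\le n^{-7x}$. The set $Y$ omits fewer than $x$ vertices of its part, so for each $x$ there are at most $n^{2x}$ pairs $X,Y$. The total failure probability is at most $2\sum_{x\ge1}n^{-5x}\le n^{-4}$.
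\end{proof}

\subsection{Converting matchings into Hamilton cycles}

Let $\Gamma$ be a subdigraph of $D_\ell$, and let $V_a$, $a\in\Zl$, be disjoint sets of size $m$. Suppose that each arc $ab$ of $\Gamma$ carries a bijection $\sigma_{ab}\colon V_a\to V_b$. We say that a Hamilton cycle $C$ of $\Gamma$ \emph{lifts} if the $\ell m$ arcs $(v,\sigma_{ab}(v))$, with $ab\in C$ and $v\in V_a$, form a single cycle.

\begin{lemma}\label{lem:lift}
Suppose that the bijections $\sigma_{ab}$ are independent and uniformly random. Given $h$ distinct Hamilton cycles of $\Gamma$, the probability that none of them lifts is at most $m/h$.
\end{lemma}

\begin{proof}
A Hamilton cycle $C$ lifts exactly when the composition of the bijections around $C$ is an $m$-cycle. Take any arc $e$ of $C$ and condition on all the bijections except $\sigma_e$. The composition is then a uniformly random permutation, so $C$ lifts with conditional probability $(m-1)!/m!=1/m$.

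If $C'\ne C$ is another Hamilton cycle, we may take $e$ outside $C'$, and then the conditioning determines whether $C'$ lifts. Hence the $h$ events are pairwise independent. The number $X$ of those that occur has mean $h/m$ and variance at most $h/m$. Chebyshev's inequality gives $\Pr[X=0]\le m/h$.
\end{proof}

This reduces packing in $\D(n,p)$ to a deterministic problem on $\ell$ vertices.

\begin{lemma}\label{lem:transfer}
Let $\ell=O(\log n)$ and $np=\omega(\ell\log n)$, and put $m=\lfloor n/\ell\rfloor$ and $r=\lfloor(1-\eps)mp\rfloor$. Suppose that some arcs of $D_\ell$ are marked, no two with the same tail or the same head. Let $\Gamma_1,\dots,\Gamma_t$ be spanning subdigraphs of $D_\ell$, with repetitions allowed, such that
\begin{enumerate}[(i)]
\item each arc of $D_\ell$ lies in at most $r$ of them;
\item each of them has at least $n^4$ Hamilton cycles that use exactly one marked arc.
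\end{enumerate}
Then $D\sim\D(n,p)$ has $t$ edge-disjoint Hamilton cycles with probability at least $1-2n^{-2}$.
\end{lemma}

\begin{proof}
Partition $[n]$ into classes $V_a$, $a\in\Zl$, of size $m$ and a set $Z$ of size less than $\ell$. To each arc $ab$ of $D_\ell$ associate the \emph{block}
\[
B_{ab}=\begin{cases}
V_a\times V_b&\text{if $ab$ is unmarked},\\
(V_a\times V_b)\cup(V_a\times Z)\cup(Z\times V_b)&\text{if $ab$ is marked}.
\end{cases}
\]
The condition on marked arcs makes the blocks pairwise disjoint. View each block as a bipartite graph with tails on one side and heads on the other. Its parts both have size $m$, or both have size $m+|Z|$, and its minimum degree is at least $m$. A perfect matching of $B_{ab}$ is a set of $m$ vertex-disjoint paths from $V_a$ to $V_b$, so it defines a bijection $V_a\to V_b$. These paths cover $Z$ if $ab$ is marked, and avoid $Z$ otherwise.

By Lemma \ref{lem:match}, with probability at least $1-n^{-2}$ every $D\cap B_{ab}$ has $r$ edge-disjoint perfect matchings. Condition on this. Since this imposes a separate condition on each block, the blocks remain independent. Independently in each $D\cap B_{ab}$, choose an ordered list of $r$ edge-disjoint perfect matchings, uniformly among all such lists. The distribution of this list is invariant under permuting $V_b$. Consequently, the matching in any fixed position defines a uniformly random bijection $V_a\to V_b$.

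By (i), we can allot in advance to each $\Gamma_i$ one position in the list of each of its arcs, with no position allotted twice. For a fixed $i$, the matchings allotted to $\Gamma_i$ lie in different blocks, so their bijections are independent and uniform. By Lemma \ref{lem:lift}, one of the cycles in (ii) lifts, except with probability at most $m/n^4$. The matchings along that cycle form a single cycle of $D$ through all the classes. It also visits each vertex of $Z$ once, because exactly one marked arc is used. Thus it is a Hamilton cycle of $D$.

Different values of $i$ use different matchings, so these Hamilton cycles are edge-disjoint. Finally, each $\Gamma_i$ has an arc leaving $0$, so $t\le(\ell-1)r\le n$. The probability that some $i$ fails is therefore at most $tm/n^4\le n^{-2}$.
\end{proof}

\section{Counting Hamilton cycles in $\D(n,p)$}

We begin with the simplest use of Lemma \ref{lem:transfer}. It gives a weak form of the Hamiltonicity theorem, which is all that counting and covering require.

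\begin{lemma}\label{lem:ham}
If $np=\omega(\log^2n/\log\log n)$, then $\D(n,p)$ is Hamiltonian with probability at least $1-2n^{-2}$.
\end{lemma}

\begin{proof}
Take $\ell=\lceil5\log n/\log\log n\rceil$ and mark one arc of $D_\ell$. This arc lies in $(\ell-2)!=n^{5-o(1)}$ Hamilton cycles. Apply Lemma \ref{lem:transfer} with $t=1$ and $\Gamma_1=D_\ell$.
\end{proof}

The count now follows from the random greedy path argument of Ferber and Long \cite{FL}.

\begin{proof}[Proof of Theorem \ref{thm:count}]
The expected number of Hamilton cycles in $D\sim\D(n,p)$ is $(n-1)!p^n$, so by Markov's inequality w.h.p.\ there are at most $n!p^n$. For the lower bound, put
\[
\alpha=\min\Big\{\log\log n,\frac{\sqrt{np}}{\log n}\Big\}\to\infty,
\qquad
s=\Big\lceil\frac{\alpha\log^2n}{p\log\log n}\Big\rceil .
\]
Then $sp=\omega(\log^2n/\log\log n)$, $sp\le2\log^2n$ and $s\le2n/(\alpha\log\log n)$. In particular, $(sp)^s=e^{o(n)}$.

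Grow a path from vertex $1$ as follows. While the number $i$ of unvisited vertices exceeds $s$, expose the arcs from the current endpoint to these vertices. Abort if there are fewer than $(1-\eps)ip$ such arcs, and otherwise follow a uniformly random one. By Lemma \ref{lem:chernoff}, w.h.p.\ we never abort. Contracting the final path gives a copy of $\D(s+1,p)$, since none of the relevant pairs has been exposed. So by Lemma \ref{lem:ham}, w.h.p.\ the procedure outputs a path that extends to a Hamilton cycle.

By Markov's inequality, w.h.p.\ $D$ is such that this happens with conditional probability at least $1/2$. Given $D$, any particular path is output with probability at most $\prod_{i=s+1}^{n-1}((1-\eps)ip)^{-1}$. Distinct outputs start at the same vertex and have the same length, so they extend to distinct Hamilton cycles. The number of Hamilton cycles is therefore at least
\[
\frac12\prod_{i=s+1}^{n-1}(1-\eps)ip\ \ge\ \frac{(1-\eps)^nn!p^n}{2n(sp)^s}\ \ge\ (1-2\eps)^nn!p^n.\qedhere
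\]
\end{proof}

\section{Packing Hamilton cycles in $\D(n,p)$}\label{sec:pack}

To prove the packing theorem we construct about $np$ digraphs that satisfy the conditions of Lemma \ref{lem:transfer}.

\begin{proof}[Proof of Theorem \ref{thm:pack}]
Let $g=\lceil1/\eps\rceil$ and $k=\lceil4\log_2n\rceil$. By Bertrand's postulate there is a prime $\ell$ with $4gk\le\ell\le8gk$. Then $\ell=\Theta(\log n)$ and $np=\omega(\ell\log n)$. Define $m$ and $r$ as in Lemma \ref{lem:transfer}. Mark the arcs $(a,2a)$ of $D_\ell$ with $a\ne0$. They have distinct tails and distinct heads.

Let $C$ be the cycle $0\to1\to\dots\to\ell-1\to0$. For each $x\in\{3,6,\dots,3gk\}$, the \emph{detour}
\[
x\to x+2\to x+1\to x+3
\]
can replace the segment $x\to x+1\to x+2\to x+3$ of $C$. These segments are edge-disjoint, so any set of replacements gives a Hamilton cycle. Divide the $gk$ detours into $g$ groups of $k$, and let $F_j$ be the union of $C$ with the $j$th group. This provides $2^k\ge n^4$ Hamilton cycles in $F_j$.

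Each of these cycles uses exactly one marked arc. Indeed, every arc $ab$ of $F_j$ has difference $b-a\in\{1,2,-1\}$, and it is marked exactly when $a=b-a$. The detours and the segments they replace have all their tails in $\{3,\dots,\ell-2\}$, so none of their arcs is marked. The one marked arc is $(1,2)$.

For $d\in\Zl\setminus\{0\}$, let $dF_j$ be the image of $F_j$ under $a\mapsto da$. This map permutes the marked arcs, so all $g(\ell-1)$ digraphs $dF_j$ satisfy condition (ii).

An arc $ab$ can lie in $dF_j$ only if $(b-a)/d\in\{1,2,-1\}$, and each of these three cases determines $d$. In the first case there are $g$ choices for $j$. In each of the other two cases, $(a/d,b/d)$ must belong to a detour. The detours are edge-disjoint, so there is at most one choice for $j$. Hence $ab$ lies in at most $g+2$ of the digraphs $dF_j$.

Taking $\lfloor r/(g+2)\rfloor$ copies of each $dF_j$ therefore satisfies condition (i) as well. By Lemma \ref{lem:transfer}, w.h.p.\ $\D(n,p)$ contains
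\[
g(\ell-1)\Big\lfloor\frac r{g+2}\Big\rfloor=(1-o(1))\frac g{g+2}(1-\eps)np\ \ge\ (1-4\eps)np
\]
edge-disjoint Hamilton cycles.
\end{proof}

\section{Covering $\D(n,p)$ with Hamilton cycles}

We take a large packing, split the uncovered arcs into matchings, and extend each matching to a Hamilton cycle. Glebov, Krivelevich and Szab\'o \cite{GKS} used this strategy for undirected graphs.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Colour each arc of $D\sim\D(n,p)$ red or blue, uniformly and independently. By symmetry, it suffices to show that w.h.p.\ the red digraph $R\sim\D(n,p/2)$ can be covered by $(1/2+4\eps)np$ Hamilton cycles of $D$.

Expose $R$. By Lemma \ref{lem:chernoff} and Theorem \ref{thm:pack}, w.h.p.\ all its in- and out-degrees are at most $(1+\eps)np/2$, and it contains $\lceil(1-\eps)np/2\rceil$ edge-disjoint Hamilton cycles. Fix such an $R$ and such cycles. The remaining red arcs have in- and out-degrees at most $\eps np$, so each shares a vertex with at most $4\eps np-2$ others. Greedy colouring splits them into at most $4\eps np$ sets of vertex-disjoint arcs.

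Given $R$, each pair outside $R$ is a blue arc independently with probability $p/(2-p)\ge p/2$. Thus $D$ still stochastically dominates $\D(n,p/2)$. Let $M$ be one of our sets of vertex-disjoint arcs, and contract every arc of $M$. The resulting digraph dominates $\D(n',p/2)$, where $n'=n-|M|\ge n/2$. By Lemma \ref{lem:ham}, $M$ extends to a Hamilton cycle of $D$ with probability $1-O(n^{-2})$.

By the union bound, w.h.p.\ all the sets extend. Altogether we have used at most $\lceil(1-\eps)np/2\rceil+4\eps np\le(1/2+4\eps)np$ Hamilton cycles.
\end{proof}

\end{document}
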